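\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sn}{sn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\io}{\iota}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\WEe}{W\big(E_8^{(1)}\big)}

\begin{document}
\title[Fundamental relations from two cross-ratios]{Fundamental relations of the elliptic $E_8^{(1)}$ action from two cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Nakazono derived elliptic Painlev\'e equations from thirteen birational transformations written in terms of Jacobian elliptic functions.
In this paper, we give a short proof of their theorem that these transformations satisfy the fundamental relations of an extended affine Weyl group of type $E_8^{(1)}$.
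The proof uses two cross-ratios and one count of zeros and poles.
It needs no theta functions and no addition formula.
We also determine which of the relations hold only up to periods.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
Elliptic Painlev\'e equations arise from a birational action of the affine Weyl group $\WEe$ \cite{Sakai,MSY}.
To realize the equation of Ramani, Carstea and Grammaticos \cite{RCG} in this way, Joshi and Nakazono \cite{JN} expressed the simple reflections $s_0,\dots,s_8$ through the Jacobian function $\cd$, and added four half-period transformations $\io_1,\dots,\io_4$.
Their main theorem \cite[Theorem 3.1]{JN} lists the relations among these generators.
In this paper, we prove all of those relations by an elementary argument (Theorem \ref{theorem:main}).

The only complicated generator is $s_2$.
In the original coordinates $(x,y)$, the relations without $s_2$ are evident, and so is the fact that $s_2$ commutes with $s_4,\dots,s_7,s_0$.
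Every other relation involves only $s_1,s_2,s_3,s_8$ and the $\io_i$.
When $x$ and $y$ are replaced by two cross-ratios, these four reflections act with constant coefficients, the first three as transpositions of four letters, and the $\io_i$ move only the parameters.
Thus we never have to compose two maps with elliptic coefficients.

Some relations involving the $\io_i$ have to be read modulo the periods of $\cd$.
For example, $\io_1^2$ fixes $x$, $y$ and the base points, but it shifts the parameters.
This convention is implicit in \cite{JN} (compare \cite[Remark 3.2]{JN}).
We state it explicitly, compute the shifts, and show that they cannot be removed.
For the same reason, the normal factor of the semidirect product in \cite{JN} must be taken to be the normal closure of the $\io_i$.

\subsection{Background}
The proof in \cite{JN} introduces a function $g(z)$, rewrites it in Jacobi theta functions, and applies an addition formula to obtain $g(0)=g(c_3)$.
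It indicates that $(s_2s_3)^3=1$ follows, and leaves the other relations to direct verification.
These include $(s_1s_2)^3=1$ and the four relations between $s_2$ and the $\io_i$.
We take the function $g$ and the idea of evaluating it at $c_3$ from that proof, but we obtain its constancy from Liouville's theorem.

A second approach starts from Coble's action on configurations of points \cite{Coble,DO}.
Kajiwara, Masuda, Noumi, Ohta and Yamada \cite{KMNOY} linearized this action by elliptic functions.
The versions on $\bbP^1\times\bbP^1$, given by Atkinson and Yamada \cite[\S 3]{AY1}, \cite[\S 2]{AY2} and by Kajiwara, Noumi and Yamada \cite{KNY}, are the closest to our argument.
There, $(x,y)$ is treated as a ninth point, and three base points are moved to $(\infty,\infty)$, $(0,0)$, $(1,1)$.
One checks the Coxeter relations on the remaining twelve coordinates, parametrizes ten of them by sigma functions, and uses the Riemann relation to show that the parametrization is equivariant.

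Our cross-ratios are this normalization.
The formulas \eqref{eqn:table} below are Coble's, and their connection with the symmetric group on four letters is classical.
To deduce the theorem of \cite{JN} from the second approach, one would still have to identify the given $s_2$ with Coble's transformation and to treat the $\io_i$.
Our simplification is that this identification, for the single point $(x,y)$, is already enough.
Coble's theorem, the ten other coordinates, their parametrization and the Riemann relation can all be omitted.
We use no result of the papers above, only textbook facts about $\cd$ and about linear reflections.

\subsection{Plan of the paper}
In \S\ref{section:linear}, we treat the linear actions on the parameters.
In \S\ref{section:birational}, we define the birational actions, and then state and prove the theorem.
Concluding remarks follow in \S\ref{section:conclusion}, and Appendix \ref{section:appendix} lists the properties of $\cd$ that we use.

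\section{Linear actions on the parameters}
\label{section:linear}
In this section, we recall how the reflections act on the parameters, and record their effect on the base points.

Let $c_1,\dots,c_8,\eta$ be independent complex parameters.
The base points are
\begin{equation}
 (x_m,y_m)=\big(\cd(\eta+c_m),\,\cd(\eta-c_m)\big),\quad m=1,\dots,8.
\end{equation}
Put
\begin{equation}
 \sigma=\frac{c_1+c_2}{2},\qquad d=\frac{2\eta+c_1+c_2}{4}.
\end{equation}
The reflections act as follows, where parameters that are not shown are fixed:
\begin{subequations}\label{eqns:linear}
\begin{align}
 &s_1:\eta\mapsto-\eta,\\
 &s_2:(c_1,\dots,c_8;\eta)\mapsto(c_1,\dots,c_8;\eta)+d\,(-3,-3,1,\dots,1;-1),\label{eqn:s2_linear}\\
 &s_8:c_1\leftrightarrow c_2,\qquad
 s_j:c_{j-1}\leftrightarrow c_j\quad(j=3,\dots,7),\qquad
 s_0:c_7\leftrightarrow c_8.
\end{align}
\end{subequations}
The Dynkin diagram of type $E_8^{(1)}$ is
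\[
 \begin{array}{ccccccccccccccc}
 &&&&8\\
 &&&&|\\
 1&-&2&-&3&-&4&-&5&-&6&-&7&-&0
 \end{array}
\]
Let $l_{ii}=1$.
For $i\neq j$, let $l_{ij}=3$ if $i$ and $j$ are joined, and $l_{ij}=2$ otherwise.
The group $\WEe$ is defined by the relations $(s_is_j)^{l_{ij}}=1$.

A basis of the linear forms in the parameters is given by
\begin{gather*}
 a_1=-4\eta,\qquad a_2=4d,\qquad a_8=c_2-c_1,\\
 a_j=c_j-c_{j-1}\quad(j=3,\dots,7),\qquad a_0=c_8-c_7.
\end{gather*}
In this basis, the actions \eqref{eqns:linear} read
\begin{equation}
 s_i(a_j)=
 \begin{cases}
 -a_j,& l_{ij}=1,\\
 a_j,& l_{ij}=2,\\
 a_j+a_i,& l_{ij}=3.
 \end{cases}
\end{equation}
For instance, $s_2$ adds $4d$, $-8d$, $4d$ to $a_1$, $a_2$, $a_3$, respectively, and fixes the other $a_j$.
These formulas define the geometric representation of the Coxeter group $\WEe$, which is faithful \cite[\S\S 5.3--5.4]{Humphreys}.
In particular, the relations $(s_is_j)^{l_{ij}}=1$ hold on the parameters.

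Since $\cd$ is even, $s_1$ exchanges $x_m$ and $y_m$.
The reflection $s_2$ exchanges $\eta+c_1$ and $-(\eta+c_2)$, and fixes $\eta+c_3$.
Hence
\begin{equation}\label{eqn:s2_xm}
 s_2:(x_1,x_2,x_3)\mapsto(x_2,x_1,x_3).
\end{equation}
It also adds $2d=\eta+\sigma$ to $\eta-c_1$ and $\eta-c_2$, and subtracts $2d$ from $\eta-c_3$.
Writing $y_m'=s_2(y_m)$, we obtain
\begin{equation}\label{eqn:s2_ym}
 y_1'=\cd(2\eta-c_1+\sigma),\quad
 y_2'=\cd(2\eta-c_2+\sigma),\quad
 y_3'=\cd(c_3+\sigma).
\end{equation}

\section{Birational actions and their fundamental relations}
\label{section:birational}
In this section, we extend the actions \eqref{eqns:linear} to the coordinates $(x,y)$ as in \cite{JN}, and prove their relations.

Let $\cM$ be the field of meromorphic functions of the nine parameters.
A transformation $w$ acts on $F\in\cM(x,y)$ by $w(F)=F\big(w(c_m),w(\eta),w(x),w(y)\big)$, and products are given by $(ww')(F)=w(w'(F))$.

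The reflection $s_1$ exchanges $x$ and $y$, while $s_j$ fixes both for $j\neq1,2$.
The reflection $s_2$ fixes $x$, and $s_2(y)$ is defined by
\begin{equation}\label{eqn:s2_y}
 \frac{s_2(y)-y_1'}{s_2(y)-y_2'}\cdot\frac{x-x_1}{x-x_2}\cdot\frac{y-y_2}{y-y_1}=g(0),
\end{equation}
where
\begin{equation}\label{eqn:g}
 g(z)=\frac{\cd(z+\sigma)-y_1'}{\cd(z+\sigma)-y_2'}\cdot
 \frac{\cd(\eta+z)-x_1}{\cd(\eta+z)-x_2}\cdot
 \frac{\cd(\eta-z)-y_2}{\cd(\eta-z)-y_1}.
\end{equation}
This is the formula of \cite[\S 3]{JN}, with the inner fractions on its right-hand side cleared.

Let $\Lambda=4K\bbZ+2\ii K'\bbZ$ be the period lattice of $\cd$.
Put $h_1=h_2=\ii K'/2$ and $h_3=h_4=K$, so that $4h_i\in\Lambda$.
The transformation $\io_i$ translates $(c_1,\dots,c_8;\eta)$ by
\begin{subequations}\label{eqns:iota}
\begin{equation}
 v_i=h_i\,\big(-1,\dots,-1;(-1)^i\big),\quad i=1,\dots,4,
\end{equation}
and changes one of the coordinates, leaving the other fixed:
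\begin{equation}\label{eqn:iota_xy}
 \io_1(x)=\frac{1}{kx},\qquad \io_2(y)=\frac{1}{ky},\qquad \io_3(x)=-x,\qquad \io_4(y)=-y.
\end{equation}
\end{subequations}

We write $w\equiv w'$ for equality up to periods, that is, when
\begin{equation}\label{eqn:equiv}
 w(x)=w'(x),\quad w(y)=w'(y),\quad w(\eta\pm c_m)-w'(\eta\pm c_m)\in\Lambda\quad(m=1,\dots,8).
\end{equation}
In that case, $w$ and $w'$ agree exactly on the coordinates and on all eight base points.

\begin{theorem}[{cf.\ \cite[Theorem 3.1]{JN}}]\label{theorem:main}
The transformations $s_0,\dots,s_8$ and $\io_1,\dots,\io_4$ satisfy
\begin{subequations}\label{eqns:relations}
\begin{align}
 &(s_is_j)^{l_{ij}}=1,\label{eqn:rel_ss}\\
 &\io_i\io_j=\io_j\io_i,\qquad \io_i^2\equiv1,\qquad(\io_i\io_j)^2\equiv1,\label{eqn:rel_ii}\\
 &\io_is_j=s_j\io_i\quad(j\neq1,2),\qquad \io_{\{1,2,3,4\}}s_1=s_1\io_{\{2,1,4,3\}},\label{eqn:rel_is}\\
 &\io_1s_2\equiv s_2\io_1\io_2,\quad \io_2s_2=s_2\io_2,\quad
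 \io_3s_2\equiv s_2\io_3\io_4,\quad \io_4s_2=s_2\io_4.\label{eqn:rel_is2}
\end{align}
\end{subequations}
The group that they generate is $N\rtimes\WEe$, where $N$ is the normal closure of $\io_1,\dots,\io_4$.
\end{theorem}

\begin{proof}
\emph{Step 1. The function $g$ is constant.}
Fix generic values of the parameters.
Each factor of \eqref{eqn:g} is a M\"obius transform of an elliptic function of order two, so it has two zeros and two poles modulo $\Lambda$.
By \eqref{eqn:s2_ym} and \eqref{eqn:fibres}, they are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Factor&Zeros&Poles\\
\hline
first&$2\eta-c_1$,\quad $-2\eta-c_2$&$2\eta-c_2$,\quad $-2\eta-c_1$\\
second&$c_1$,\quad $-2\eta-c_1$&$c_2$,\quad $-2\eta-c_2$\\
third&$c_2$,\quad $2\eta-c_2$&$c_1$,\quad $2\eta-c_1$\\
\hline
\end{tabular}
\end{center}
The same six points occur as zeros and as poles.
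Thus $g$ is an elliptic function without poles, and Liouville's theorem gives $g(0)=g(c_3)$.

\smallskip
\emph{Step 2. Two cross-ratios.}
Let
\begin{equation}
 X=\frac{(x-x_2)(x_3-x_1)}{(x-x_1)(x_3-x_2)},\qquad
 Y=\frac{(y-y_2)(y_3-y_1)}{(y-y_1)(y_3-y_2)}.
\end{equation}
Since $\cM(X,Y)=\cM(x,y)$, a relation that holds on the parameters may be tested on either pair of coordinates.
We claim that
\begin{equation}\label{eqn:table}
\begin{aligned}
 &s_1:(X,Y)\mapsto(Y,X),&\qquad&s_2:(X,Y)\mapsto(1/X,\,Y/X),\\
 &s_3:(X,Y)\mapsto(1-X,\,1-Y),&&s_8:(X,Y)\mapsto(1/X,\,1/Y).
\end{aligned}
\end{equation}
The formula for $s_1$ is immediate.
The function $X$ takes the values $\infty,0,1$ at $x=x_1,x_2,x_3$.
Therefore, exchanging $x_1$ and $x_2$ turns it into $1/X$, and exchanging $x_2$ and $x_3$ turns it into $1-X$.
The same holds for $Y$.
This gives the formulas for $s_8$ and $s_3$ and, by \eqref{eqn:s2_xm}, for $s_2(X)$.
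Finally, Step 1 and \eqref{eqn:s2_ym} show that the right-hand side of \eqref{eqn:s2_y} equals
\[
 g(c_3)=\frac{y_3'-y_1'}{y_3'-y_2'}\cdot\frac{x_3-x_1}{x_3-x_2}\cdot\frac{y_3-y_2}{y_3-y_1}.
\]
Dividing \eqref{eqn:s2_y} by this expression, factor by factor, we obtain $s_2(Y)^{-1}X^{-1}Y=1$, as claimed.

\smallskip
\emph{Step 3. The relations among the $s_i$.}
By \S\ref{section:linear}, the relations \eqref{eqn:rel_ss} hold on the parameters.
Those without $s_2$ hold on $(x,y)$, because they contain $s_1$ an even number of times.
The reflections $s_4,\dots,s_7,s_0$ commute with $s_2$, because $s_2(y)$ does not involve $c_3,\dots,c_8$.
It remains to check
\[
 s_2^2=(s_1s_2)^3=(s_2s_3)^3=1,\qquad s_2s_8=s_8s_2
\]
on $(X,Y)$.
The last relation holds because a monomial map commutes with the inversion of both variables.
For the others, embed $\bbC(X,Y)$ in $\bbC(t_1,t_2,t_3,t_4)$ by
\[
 X=\frac{t_2-t_4}{t_3-t_4},\qquad Y=\frac{t_1-t_4}{t_3-t_4}.
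\]
By \eqref{eqn:table}, $s_1$, $s_2$, $s_3$ are the restrictions of the transpositions $t_1\leftrightarrow t_2$, $t_2\leftrightarrow t_3$, $t_3\leftrightarrow t_4$, which satisfy these relations.

\smallskip
\emph{Step 4. The relations involving the $\io_i$.}
For $j\neq1,2$, the reflection $s_j$ only permutes the $c_m$, so it commutes with $\io_i$ by \eqref{eqns:iota}.

For $v\in\bbC^9$, let $T_v$ be the transformation that translates the parameters by $v$ and fixes $X$ and $Y$.
Call $v$ a \emph{period vector} if it shifts every $\eta\pm c_m$ by an element of $\Lambda$.
In that case, $T_v$ fixes all $x_m$ and $y_m$, and hence also $x$ and $y$.
It follows that $wT_v\equiv w$ for every $w$.

By \eqref{eqn:half}, $\io_i$ applies one and the same M\"obius transformation to $x,x_1,x_2,x_3$, and likewise to $y,y_1,y_2,y_3$.
It therefore fixes both cross-ratios, that is, $\io_i=T_{v_i}$.
Since $2v_i$ is a period vector, \eqref{eqn:rel_ii} follows.

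For $j=1,2$, the involution $s_j$ preserves $\bbC(X,Y)$ by \eqref{eqn:table}.
Hence
\[
 s_jT_vs_j=T_{S_jv},
\]
where $S_j$ is the linear map of $\bbC^9$ given by \eqref{eqns:linear}.
The map $S_1$ exchanges $v_1$ with $v_2$ and $v_3$ with $v_4$, which completes \eqref{eqn:rel_is}.
For $i=1,3$, the linear form $d$ takes the value $0$ at $v_{i+1}$ and $-h_i$ at $v_i$.
Thus \eqref{eqn:s2_linear} gives $S_2v_{i+1}=v_{i+1}$ and
\begin{equation}\label{eqn:defect}
 S_2v_i=h_i(2,2,-2,\dots,-2;0)=v_i+v_{i+1}+4h_i(1,1,0,\dots,0;0).
\end{equation}
The last term is a period vector, which proves \eqref{eqn:rel_is2}.

Finally, $\WEe$ acts on the parameters linearly and faithfully, whereas $N$ acts on them by translations.
Hence $\langle s_0,\dots,s_8\rangle$ is isomorphic to $\WEe$ and meets $N$ trivially.
\end{proof}

\begin{remark}\label{remark:exact}
The proof gives the exact form of each relation written with $\equiv$:
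\[
 \io_i^2=T_{2v_i},\qquad(\io_i\io_j)^2=T_{2v_i+2v_j},\qquad
 \io_1s_2=s_2\io_1\io_2\pi_1,\qquad \io_3s_2=s_2\io_3\io_4\pi_3.
\]
Here $\pi_i$ adds the period $4h_i$ to $c_1$ and $c_2$, and fixes $x$, $y$ and the other parameters.
None of these shifts is zero, so no $\equiv$ in \eqref{eqns:relations} can be replaced by an equality on $\cM(x,y)$.
Moreover, \eqref{eqn:defect} shows that $s_2\io_1s_2$ shifts $c_1$ and $c_3$ by different amounts.
Hence $\langle\io_1,\dots,\io_4\rangle$ is not itself a normal subgroup.
\end{remark}

\begin{remark}\label{remark:quotient}
Nor can the periods be removed by passing to a quotient group, unless the $\io_i$ become trivial.
Suppose that all the relations \eqref{eqns:relations} hold as equalities in some group.
Then $s_2$ normalizes $\langle\io_1,\dots,\io_4\rangle$ and $s_3$ centralizes it.
Hence $s_2=(s_3s_2)s_3(s_3s_2)^{-1}$ also centralizes it.
Now \eqref{eqn:rel_is2} gives $\io_2=\io_4=1$, and \eqref{eqn:rel_is} gives $\io_1=\io_3=1$.
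The relations are therefore statements about the actions, in the sense of \eqref{eqn:equiv}, and should not be used as a presentation of an abstract group.
\end{remark}

\section{Concluding remarks}
\label{section:conclusion}
In this paper, we have reduced the fundamental relations of \cite{JN} to the cancellation of six zeros against six poles, the permutations of four letters, and linear algebra on the parameters.
The elliptic Painlev\'e equations of \cite{JN} are defined by explicit words in the generators, so their definition is not affected by Remarks \ref{remark:exact} and \ref{remark:quotient}.

Steps 1--3 use only that $\cd$ is an even elliptic function of order two.
They therefore also prove \eqref{eqn:rel_ss} when $\cd$ is replaced throughout by Weierstrass's function $\wp$.

\appendix
\section{The Jacobian function $\cd$}
\label{section:appendix}
The following standard facts can be found in \cite[Chapters 20 and 22]{WW}.
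Fix a modulus $k$ with $k^2\neq0,1$, and let $K$ and $K'$ be the associated complete elliptic integrals.
The function $\cd(u)=\sn(u+K)$ is an even elliptic function of order two with period lattice $\Lambda=4K\bbZ+2\ii K'\bbZ$.
Consequently,
\begin{equation}\label{eqn:fibres}
 \cd(u)=\cd(v)\quad\Longleftrightarrow\quad u-v\in\Lambda\ \text{ or }\ u+v\in\Lambda.
\end{equation}
Half periods act on its values by M\"obius transformations:
\begin{equation}\label{eqn:half}
 \cd(u\pm2K)=-\cd(u),\qquad \cd(u\pm\ii K')=\frac{1}{k\cd(u)}.
\end{equation}

\end{document}
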